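# The optimal recovery rate from random Fourier measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès and Tao proved that a fixed signal in the weak-$\ell_p$ ball of radius $R$, $p<1$, can be recovered from $K$ random Fourier coefficients with error $O(R(K/\log^6N)^{-r})$, where $r=1/p-1/2$. Later work lowered $\log^6N$ to about $\log^2N$, which is the limit of the restricted isometry method for general flat transforms. We lower it to $\log N$, which is optimal, and cover all $0<p<2$. More generally, $\ell_1$-penalized regression recovers any fixed signal, to within a constant times its best $k$-term $\ell_2$ error, from $O(k\log N)$ random samples of any bounded orthonormal system. For the equality-constrained program of Candès and Tao, we show that the loss against the optimal rate is at most $\sqrt{\log K}$, and that this loss occurs for the Walsh transform.

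## 1. Introduction

Let $\sigma_s(f)_q$ be the $\ell_q$ norm of $f\in\mathbb C^N$ after its $s$ largest entries are deleted. Write $f\in w\ell_p(R)$ if the $j$th largest entry of $|f|$ is at most $Rj^{-1/p}$ for all $j$, and put $r=1/p-1/2$. Throughout, $N\ge2$, and $c,C$ denote positive absolute constants.

### 1.1 Previous results

The main theorem of Candès and Tao [CT] concerns a fixed signal $f$, a random measurement matrix $F_\Omega$ with about $K$ rows, and the program
$$
\min\|g\|_1\quad\text{subject to}\quad F_\Omega g=F_\Omega f. \tag{$P_1$}
$$
Suppose $f\in w\ell_p(R)$ with $p<1$, or $\|f\|_1\le R$ with $p=1$. Then, with polynomially small failure probability, every minimizer has $\ell_2$ error $O(R(K/\Lambda)^{-r})$. Here $\Lambda=\log N$ for Gaussian and binary matrices, and $\Lambda=\log^6N$ for random Fourier rows.

For Gaussian and binary matrices the optimal factor $\log(eN/K)$ has long been known; see [FPRU]. For Fourier measurements there are three lines of work.

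* **Restricted isometry.** After improvements including [RV] and [HR], Burstein, Iosevich and Krause [BIK] proved that $O(s\log(2s)\log(2eN/s))$ random rows of a flat unitary matrix give restricted isometry of order $s$. This matches the lower bound of [BLLMR] for the Walsh matrix.
* **Fixed signals.** Exactly $s$-sparse signals can be recovered from $O(s\log N)$ samples [CRT]. Candès and Plan [CP] treat arbitrary signals with this many samples. Their error bound is $\sigma_s(f)_1/\sqrt s$ times a power of $\log N$.
* **Sparse Fourier transforms.** Indyk and Kapralov [IK] obtain error $O(\sigma_k(f)_2)$ from $O(k\log N)$ samples. They need specially designed sample locations, bounded dimension, an estimate of the tail and polynomial dynamic range. The bounds in [NSW] and [CL], which are uniform in the dimension, are $O(k\log k\log N)$. Removing the factor $\log k$ is among the questions raised in [CL].

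For $K=N^\gamma$ with fixed $0<\gamma<1$, the error bounds for the Fourier ensemble compare as follows.

| Result | Error bound divided by $R(K/\log N)^{-r}$ |
|---|---|
| Candès–Tao | $(\log N)^{5r}$ |
| Candès–Plan (arXiv version) | $(\log N)^{2}$ |
| Haviv–Regev | $(\log N)^{2r}$ |
| Burstein–Iosevich–Krause | $(\log N)^{r}$ |
| **This paper, $(P_1)$** | $(\log N)^{1/2}$ |
| **This paper, penalized $\ell_1$** | $1$ |

### 1.2 New results

Let $a\in\mathbb C^N$ be a random vector and $\nu\in\mathbb C$ a noise variable, with
$$
\mathbb E\,aa^*=I,\qquad \|a\|_\infty^2\le\mu,\qquad \mathbb E\,\nu a=0,\qquad \mathbb E|\nu|^2\le\eta^2 .
$$
Necessarily $\mu\ge1$. A uniformly random character of any finite abelian group has $\mu=1$. For a fixed $f$ we observe $a_i$ and
$$
y_i=a_i^*f+\nu_i,\qquad 1\le i\le m,
$$
where the $(a_i,\nu_i)$ are independent copies of $(a,\nu)$. We take $m$ even.

The Huber function is $H_q(z)=|z|^2/2$ for $|z|\le q$, and $H_q(z)=q|z|-q^2/2$ otherwise. For $\lambda>0$ consider the convex objectives
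$$
F_\lambda(g)=\frac1m\sum_{i=1}^m H_{\kappa\lambda}(y_i-a_i^*g)+\lambda\|g\|_1,\qquad
Q_\lambda(g)=\frac1{2m}\sum_{i=1}^m|y_i-a_i^*g|^2+\lambda\|g\|_1 .
$$
The second is the ordinary Lasso. If $f$ is real, one may minimize over real vectors throughout, with the same proofs.

**Theorem 1.** *There are absolute constants $C_0,C_1$ with the following property. Let $1\le s\le k$ be integers, let $0<\varepsilon<1$, put $\kappa=C_1\sqrt\mu\,k$, and assume*
$$
m\ge C_0\,\mu k\log(2mN/\varepsilon).
$$
*For every fixed $f$, each of the following holds with probability at least $1-\varepsilon$.*

*(a) For all positive $\lambda\ge\max\{\sigma_s(f)_2/\sqrt s,\ \eta/\sqrt k\}$, every minimizer $g$ of $F_\lambda$ satisfies $\|g-f\|_2\le60\sqrt s\,\lambda$.*

*(b) If $\eta=0$ and $2s\le k$, then for all positive $\lambda\ge\sigma_s(f)_1/s$, every minimizer $g$ of $Q_\lambda$ satisfies $\|g-f\|_2\le90\sqrt s\,\lambda$.*

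*(c) The decoder $\hat f$ of Section 4, which uses only the data, $\mu$ and $k$, satisfies*
$$
\|\hat f-f\|_2\le480\max\{\sigma_k(f)_2,\eta\}.
$$

Now let $U$ be an $N\times N$ unitary matrix with $|U_{ij}|^2\le\mu/N$. Form $F_\Omega$ by keeping each row independently with probability $K/N$. For the discrete Fourier matrix this is exactly the ensemble of [CT]. For $\beta\ge1$ and a small absolute constant $c_0$, put
$$
k=\Big\lfloor \frac{c_0K}{\beta\mu\log N}\Big\rfloor. \tag{1}
$$

**Corollary 2.** *There is a randomized decoder, using no prior information about $f$, which for every fixed $f$ computes from $F_\Omega f$ a vector $\hat f$ with $\|\hat f-f\|_2\le480\,\sigma_k(f)_2$, with probability at least $1-2N^{-\beta}$. In particular, if $f\in w\ell_p(R)$ with $0<p<2$, then with this probability*
$$
\|\hat f-f\|_2\le C_p\,R\Big(\frac{K}{\beta\mu\log N}\Big)^{-r}.
$$

No decoder has a better rate at this level of confidence (Section 5.3). We also determine the worst-case rate of $(P_1)$ over flat transforms.

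**Theorem 3.** *(a) If $k\ge1$ in (1), then for every fixed $f$, with probability at least $1-2N^{-\beta}$, every minimizer $f^\sharp$ of $(P_1)$ satisfies*
$$
\|f^\sharp-f\|_2\le4\sqrt{\log K}\;\sigma_k(f)_1/\sqrt k .
$$
*For the signal classes of [CT], this is at most $C_{p,\beta,\mu}\,R\sqrt{\log K}\,(K/\log N)^{-r}$.*

*(b) Let $U$ be the Walsh matrix of order $N=2^n$, let $n^5\le K\le N^{1/4}$, and let $0<p\le1$. There is a fixed $f$ in the corresponding class such that, with probability $1-o(1)$ as $n\to\infty$, some minimizer of $(P_1)$ has error at least $c_pR\sqrt{\log K}\,(K/\log N)^{-r}$.*

So the conclusion of [CT] about every minimizer of $(P_1)$ is false with $\Lambda=\log N$ for general flat transforms. We do not decide whether it holds for the cyclic Fourier matrix. As in the main theorem of [CT], our guarantees are for each fixed signal. We make no claim of sublinear decoding time.

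### 1.3 Method

We first solve the program on the set $T$ of large coordinates of $f$, as in the primal–dual witness method [Wa]. The difficulty is that this solution depends on the sample, so the gradient outside $T$ is not a sum of independent terms.

We therefore split the sample in two, in the spirit of the decoupling in [Bo], and evaluate the gradient of each half at the solution of the other half. For a suitable split, these solutions differ from the full solution by only $1/\sqrt{\log N}$ times the target error. The remaining perturbation then has effective sparsity $|T|/\log N$ outside $T$. At that sparsity, an isometry estimate with two logarithms suffices.

**Notation and tools.** Put $\langle u,v\rangle=\operatorname{Re}u^*v$ and $Ah=m^{-1/2}(a_i^*h)_{i\le m}$. The vector $h_T$ equals $h$ on $T$ and is zero elsewhere. Besides the scalar Chernoff and Bernstein inequalities, we use only the matrix Chernoff bound [Tr] in the following form: for a fixed set $T$ with $|T|\le t$,
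$$
\mathbb P\Big(\Big\|\frac1n\sum_{i\le n}(a_i)_T(a_i)_T^*-I_T\Big\|>\frac14\Big)\le2N e^{-cn/(\mu t)}. \tag{2}
$$

## 2. A lower isometry estimate

The next lemma has the form of the "weak RIP" of [CP]. Its proof adapts the multiscale entropic descent of [BIK], with a quadratic term added to the potential for the fixed coordinates.

**Lemma 4.** *Fix a set $T$ with $|T|\le t$, where $t\ge1$, and let $L\ge\log(2mN)$. With probability at least $1-e^{-L}$, all $h\in\mathbb C^N$ satisfy*
$$
\|h\|_2^2\le288\|Ah\|_2^2+\frac{C\mu L}{m}\Big(t\|h_T\|_2^2+\log(2m)\|h_{T^c}\|_1^2\Big). \tag{3}
$$

*Proof.* Put $W(h)=\mu L\big(t\|h_T\|_2^2+\log(2m)\|h_{T^c}\|_1^2\big)$. By homogeneity it suffices to consider $h$ normalized by
$$
\max\{\mu t\|h_T\|_2^2,\ \mu L\|h_{T^c}\|_1^2\}=1.
$$
For such $h$,
$$
|a^*h|\le\sqrt\mu\|h\|_1\le2,\qquad W(h)\ge\log(2m)\ge1,\qquad \mu L\|h\|_1^2\le2W(h). \tag{4}
$$
Draw $2m$ independent vectors $a_1,\dots,a_{2m}$ and condition on them.

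**Step 1: short descriptions.** Let $\mathcal V$ consist of the $4N$ vectors $\sqrt{2/(\mu L)}\,\zeta\mathbf e_l$, where $\zeta^4=1$ and $\mathbf e_l$ is a standard basis vector. Its convex hull contains $h_{T^c}$. Define
$$
\Psi(\theta)=\frac{\|\theta_T\|_2^2}{2\mu t}+\frac1L\log\sum_{v\in\mathcal V}e^{L\langle\theta,v\rangle}.
$$
The first term is at least $\langle\theta,h_T\rangle-\frac12$, and the second is at least $\langle\theta,h_{T^c}\rangle$. So the potential $\Psi(\theta)-\langle\theta,h\rangle$ is always at least $-\frac12$. At $\theta=0$ it is at most $1$. In any direction $u$ with $\|u\|_\infty^2\le\mu$, the second derivative of $\Psi$ is at most
$$
\frac{\|u_T\|_2^2}{\mu t}+L\max_{v\in\mathcal V}\langle u,v\rangle^2\le3 .
$$

Start at $\theta=0$ and process the levels $\delta_j=2^{-j}$, $j=1,\dots,m$, in order. At level $j$, as long as some $i\le2m$ has $|a_i^*(h-\nabla\Psi(\theta))|>\delta_j$, choose $\zeta$ with $\zeta^4=1$ and
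$$
\langle\zeta a_i,h-\nabla\Psi(\theta)\rangle\ge\delta_j/\sqrt2,
$$
and replace $\theta$ by $\theta+\delta_j\zeta a_i/4$. The potential drops by at least $\delta_j^2\big(\frac1{4\sqrt2}-\frac3{32}\big)\ge\delta_j^2/16$. Hence the process terminates, and the sum of $\delta_j^2$ over all updates is at most $24$.

Record each update as a letter $(i,\zeta,j)$ from an alphabet of size $M=8m^2$. A word $w$ determines $\theta$, and hence $x_w=\nabla\Psi(\theta)$, without reference to $h$. Let $w_j$ be the word recorded by the end of level $j$. Summing geometric series gives
$$
\sum_j\delta_j^2|w_j|\le\tfrac43\cdot24=32. \tag{5}
$$
The sets $E(w,j)=\{i\le2m:|a_i^*x_w|>2\delta_j\}$ satisfy
$$
\{i:|a_i^*h|>3\delta_j\}\subset E(w_j,j)\subset\{i:|a_i^*h|>\delta_j\}. \tag{6}
$$

**Step 2: a union bound.** Form $S$ by choosing one index from each pair $\{i,m+i\}$ with a fair coin, and let $S'$ be its complement. Since $(e^{1/2}+e^{-3/2})/2<1$, every fixed set $E$ satisfies
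$$
\mathbb E\exp\big(\tfrac12|E\cap S'|-\tfrac32|E\cap S|\big)\le1.
$$
Apply Markov's inequality and sum over all words and levels. With probability at least $1-e^{-L}/2$, for all $w$ and $j$,
$$
|E(w,j)\cap S'|\le3|E(w,j)\cap S|+2(|w|+1)\log(2M)+2L. \tag{7}
$$

**Step 3: summing the levels.** For $0\le z\le2$,
$$
z^2\le36\sum_j\delta_j^2\mathbf 1_{z>3\delta_j}+9\cdot4^{-m},\qquad \sum_j\delta_j^2\mathbf 1_{z>\delta_j}\le\tfrac43z^2 .
$$
For $z=|a_i^*h|$, only levels with $3\delta_j<\sqrt\mu\|h\|_1$ contribute to the first sum. Over these levels, $\sum\delta_j^2\le\mu\|h\|_1^2$. Thus (4)–(7) give, for all normalized $h$,
$$
\begin{aligned}
\sum_{i\in S'}|a_i^*h|^2&\le144\sum_{i\in S}|a_i^*h|^2+72\big(33\log(2M)+\mu L\|h\|_1^2\big)+9\\
&\le144\sum_{i\in S}|a_i^*h|^2+C'W(h).
\end{aligned} \tag{8}
$$

**Step 4: removing the second sample.** Unconditionally, $S$ and $S'$ index two independent samples of size $m$. Suppose that (3), with $C=\max\{2C',32\}$, fails on the sample $S$ for some normalized $h$. Then $m\|h\|_2^2>32$.

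Given that sample, the left side of (8) has mean $m\|h\|_2^2$ and variance at most $4m\|h\|_2^2$. By Chebyshev's inequality it is at least half its mean with probability at least $1/2$, and in that case (8) fails. So (3) fails with probability at most $e^{-L}$. ∎

## 3. The main estimate

**Proposition 5.** *The following holds for every sufficiently large absolute constant $B$. Let*
$$
1\le t\le d,\qquad L\ge\log(2mN),\qquad m\ge B^3\mu dL,\qquad \kappa=B\sqrt\mu\,d .
$$
*Let $(a_i,\xi_i)$ be independent copies of a pair $(a,\xi)$ with $\mathbb E|\xi|^2\le d$ and $\|\mathbb E\,\xi a\|_\infty\le1/8$. Fix a set $T$ with $|T|\le t$. Fix a convex function $\omega$ on the vectors supported in $T$ that is $\sqrt t$-Lipschitz for the $\ell_2$ norm. Put*
$$
\Phi(h)=\frac1m\sum_{i=1}^mH_\kappa(\xi_i-a_i^*h)+\omega(h_T)+\|h_{T^c}\|_1 .
$$
*With probability at least $1-e^{-L}$, there is $h_0$ with $\|h_0\|_2\le5\sqrt t$ such that*
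$$
\Phi(h)\ge\Phi(h_0)+1/m\qquad\text{whenever }\|h\|_2\ge6\sqrt t .
$$

*Proof.* Write $m=2n$, $I_1=\{1,\dots,n\}$ and $I_2=\{n+1,\dots,m\}$. The gradient of $H_\kappa$ is $\psi(z)=z\min\{1,\kappa/|z|\}$, which is $1$-Lipschitz. For $j=1,2$ define
$$
\mathcal L_j(h)=\frac1n\sum_{i\in I_j}H_\kappa(\xi_i-a_i^*h),\qquad
G_j(h)=-\nabla\mathcal L_j(h)=\frac1n\sum_{i\in I_j}\psi(\xi_i-a_i^*h)\,a_i ,
$$
and $A_jh=n^{-1/2}(a_i^*h)_{i\in I_j}$. Put $\mathcal L_0=(\mathcal L_1+\mathcal L_2)/2$ and $G_0=(G_1+G_2)/2$. Let
$$
\mathcal U=\{h:\operatorname{supp}h\subset T,\ \|h\|_2\le6\sqrt t\}.
$$
For $j=0,1,2$, let $h_j$ be the minimizer of least $\ell_2$ norm of $\mathcal L_j+\omega$ on $\mathcal U$. Each of $h_1,h_2$ depends only on its own half of the sample.

**Step 1: a good event.** Let $\mathcal G$ be the event that all of the following hold:

1. $\frac34\|u\|_2^2\le\|A_ju\|_2^2\le\frac54\|u\|_2^2$ for $j=1,2$ and all $u$ supported in $T$.
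2. $\frac1m\sum_i|\psi(\xi_i)|^2\le2d$.
3. Each of $G_1(0)$, $G_2(0)$, $G_1(h_2)+h_2$ and $G_2(h_1)+h_1$ has $\ell_\infty$ norm at most $1/4$.
4. Inequality (3) holds for all $h$, with $3L$ in place of $L$.

By (2), condition 1 fails with probability at most $4Ne^{-cB^3L}$. The summands in condition 2 lie in $[0,\kappa^2]$ and have mean at most $d$. So that condition fails with probability at most $e^{-md/(3\kappa^2)}\le e^{-BL/3}$.

For condition 3, fix $h\in\mathcal U$ and put $z=\xi-a^*h$. Then $\mathbb E|z|^2\le49d$ and $\mathbb E\,za=\mathbb E\,\xi a-h$. Since $|z-\psi(z)|\le|z|^2/(4\kappa)$,
$$
\|\mathbb E\,\psi(z)a+h\|_\infty\le\frac18+\frac{49}{4B}\le\frac3{16}.
$$
Each coordinate of $\psi(z)a$ is bounded by $B\mu d$ and has second moment at most $49\mu d$. Bernstein's inequality gives
$$
\mathbb P\big(\|G_j(h)+h\|_\infty>1/4\big)\le4Ne^{-cB^2L}.
$$
Apply this at $h=0$ and, conditionally on the other half, at $h_2$ for $j=1$ and at $h_1$ for $j=2$.

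Condition 4 fails with probability at most $e^{-3L}$. Since $e^L\ge4N\ge8$, we get $\mathbb P(\mathcal G^c)\le e^{-L}/4$ for large $B$.

**Step 2: consequences of $\mathcal G$.** Let $O=\{i:|\xi_i|>\kappa/2\}$. By condition 2,
$$
|O|\le\frac{8m}{B^2\mu d}. \tag{9}
$$
For $h\in\mathcal U$ we have $|a_i^*h|\le6\sqrt\mu\,t\le\kappa/4$. So the terms with $i\notin O$ are quadratic on $\mathcal U$, and the other terms are convex. For $u$ supported in $T$ and $j=1,2$,
$$
\frac1n\sum_{i\in I_j\setminus O}|a_i^*u|^2\ge\Big(\frac34-\frac{|O|\mu t}{n}\Big)\|u\|_2^2\ge\frac12\|u\|_2^2 .
$$
Hence $\mathcal L_0,\mathcal L_1,\mathcal L_2$ are $\frac12$-strongly convex on $\mathcal U$. Comparing $h_0$ with $0$ gives
$$
\tfrac14\|h_0\|_2^2\le\langle G_0(0),h_0\rangle+\omega(0)-\omega(h_0)\le\tfrac54\sqrt t\,\|h_0\|_2 .
$$
So $\|h_0\|_2\le5\sqrt t$, and $h_0$ lies in the relative interior of $\mathcal U$. By convexity,
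$$
\omega(h_0+u)-\omega(h_0)\ge\langle G_0(h_0),u\rangle\qquad\text{for all $u$ supported in $T$}. \tag{10}
$$

For $j=1,2$, optimality of $h_j$ on $\mathcal U$ gives $\omega(h_0)-\omega(h_j)\ge\langle G_j(h_j),h_0-h_j\rangle$. Add this to (10) with $u=h_j-h_0$, and use strong convexity:
$$
\tfrac12\|h_j-h_0\|_2^2\le\langle G_j(h_0)-G_j(h_j),h_j-h_0\rangle\le\langle G_j(h_0)-G_0(h_0),h_j-h_0\rangle .
$$
Therefore
$$
\|h_j-h_0\|_2\le\Delta:=\big\|\big(G_1(h_0)-G_2(h_0)\big)_T\big\|_2 . \tag{11}
$$
Finally, conditions 1 and 2 give
$$
\frac1m\sum_i|\psi(\xi_i-a_i^*h_0)|^2\le4d+2\|Ah_0\|_2^2\le67d. \tag{12}
$$

**Step 3: choosing the split.** Let $X$ be the sample. Obtain $X^\pi$ by exchanging observations $i$ and $n+i$ with probability $1/2$, independently for each $i\le n$. Then $X^\pi$ has the same law as $X$. By Markov's inequality, with probability at least $1-e^{-L}$ the sample satisfies
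$$
\mathbb P_\pi(X^\pi\in\mathcal G)\ge3/4.
$$
Fix such an $X$. The function $\Phi$, the vector $h_0$ and the left side of (12) do not depend on $\pi$. In particular, (12) holds.

Put $z_i=\psi(\xi_i-a_i^*h_0)(a_i)_T$. The value of $\Delta$ for $X^\pi$ is $\|\frac1n\sum_{i\le n}\pm(z_i-z_{n+i})\|_2$, with independent uniform signs. Hence
$$
\mathbb E_\pi\Delta^2\le\frac2{n^2}\sum_{i\le m}\|z_i\|_2^2\le\frac{536\,\mu td}{m}\le\frac{536\,t}{B^3L}.
$$
By Markov's inequality again, some $\pi$ satisfies both $X^\pi\in\mathcal G$ and
$$
\Delta\le33\sqrt{t/(B^3L)}. \tag{13}
$$
Relabel the sample by this $\pi$. The rest of the proof is deterministic.

**Step 4: leaving $T$.** Consider the compact convex neighbourhood of zero
$$
\mathcal C=\{v:\ \|v\|_2\le\sqrt t,\ \ \|Av\|_2\le\sqrt t,\ \ \|v_{T^c}\|_1\le t/\sqrt L\}.
$$
Let $v\in\mathcal C$ and $w=v_{T^c}$. Since $\langle h_2,w\rangle=0$, condition 3 and the Lipschitz property of $\psi$ give
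$$
\begin{aligned}
\langle G_1(h_0),w\rangle&=\langle G_1(h_2)+h_2,w\rangle+\langle G_1(h_0)-G_1(h_2),w\rangle\\
&\le\tfrac14\|w\|_1+\|A_1(h_0-h_2)\|_2\,\|A_1w\|_2 .
\end{aligned}
$$
The same holds with the halves exchanged. Also,
$$
\tfrac12(\|A_1w\|_2+\|A_2w\|_2)\le\|Aw\|_2\le\|Av\|_2+\|Av_T\|_2\le2.2\sqrt t .
$$
Averaging the two bounds and using condition 1 and (11), we obtain
$$
\langle G_0(h_0),w\rangle\le\tfrac14\|w\|_1+3\Delta\sqrt t.
$$
Put $D(v)=\mathcal L_0(h_0+v)-\mathcal L_0(h_0)+\langle G_0(h_0),v\rangle\ge0$. With (10) and (13), we conclude that
$$
\Phi(h_0+v)-\Phi(h_0)\ge D(v)+\frac34\|w\|_1-\frac{100\,t}{\sqrt{B^3L}}. \tag{14}
$$

Every observation contributes a nonnegative amount to $D(v)$. Since $\|v\|_1\le2t$, we have $|a_i^*v|\le2\sqrt\mu\,t\le\kappa/4$. So each $i\notin O$ contributes exactly $|a_i^*v|^2/(2m)$, and (9) gives
$$
D(v)\ge\tfrac12\|Av\|_2^2-16t/B^2 . \tag{15}
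$$
Since $\log(2m)\le L$, condition 4 gives
$$
\|v\|_2^2\le288\|Av\|_2^2+Ct/B^3 . \tag{16}
$$

Now let $v$ lie on the boundary of $\mathcal C$. One possibility is $\|w\|_1=t/\sqrt L$. Otherwise $\|v\|_2=\sqrt t$ or $\|Av\|_2=\sqrt t$. Then, for large $B$, (16) gives $\|Av\|_2^2\ge t/576$, and (15) gives $D(v)\ge t/2000$. In every case (14) yields, for large $B$,
$$
\Phi(h_0+v)-\Phi(h_0)\ge\frac{t}{4000\sqrt L}\ge\frac1m .
$$
By convexity the same bound holds outside $\mathcal C$. In particular it holds whenever $\|v\|_2\ge\sqrt t$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

Fix a sufficiently large $B$. Put $C_1=65B$, $C_0=390B^3$ and $\ell=\log(2mN/\varepsilon)$.

**Part (a), for one $\lambda$.** Call $\lambda$ *admissible* if it satisfies the hypothesis of (a). Let $t=65s$, $d=65k$ and $L=6\ell$. Let $T$ index the $\min\{t,N\}$ largest entries of $f$. For admissible $\lambda$,
$$
\|f_{T^c}\|_2\le\sqrt s\,\lambda,\qquad\|f_{T^c}\|_\infty\le\sigma_s(f)_2/\sqrt{64s}\le\lambda/8 .
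$$
So Proposition 5 applies with
$$
\xi=(a^*f_{T^c}+\nu)/\lambda,\qquad\omega(u)=\|f_T/\lambda+u\|_1,
$$
and then $\Phi(h)=\lambda^{-2}F_\lambda(f_T+\lambda h)$.

Substitute $x=h-f_{T^c}/\lambda$ and subtract a constant, to obtain
$$
\Gamma_\lambda(x):=\frac{F_\lambda(f+\lambda x)}{\lambda^2}-\frac{\|f\|_1}\lambda
=\frac1m\sum_iH_\kappa\Big(\frac{\nu_i}\lambda-a_i^*x\Big)+\sum_l\Big(\Big|\frac{f_l}\lambda+x_l\Big|-\frac{|f_l|}\lambda\Big).
$$
Let $\rho=7\sqrt t\le60\sqrt s$. With probability at least $1-e^{-6\ell}$, there is $x_0$ with $\|x_0\|_2<\rho$ such that
$$
\Gamma_\lambda(x)\ge\Gamma_\lambda(x_0)+1/m\qquad\text{whenever }\|x\|_2=\rho. \tag{17}
$$

**Part (a), for all $\lambda$.** Let $|\zeta|=1$ and $|z|\le\rho$. For almost every $u>0$, the derivative of $|u\zeta+z|-u$ is $\cos\alpha-1$, where $\alpha$ is the angle between $\zeta$ and $u\zeta+z$. If $u>\rho$, this angle is acute and $\sin\alpha\le\rho/u$. So the derivative has modulus at most $2\min\{1,\rho^2/u^2\}$. Put
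$$
\Theta(u)=\int_0^u2\min\{1,\rho^2/v^2\}\,dv\le4\rho,\qquad
V(\lambda)=\sum_l\Theta\Big(\frac{|f_l|}\lambda\Big)+\frac{2\kappa\eta}{\varepsilon\lambda}.
$$
With probability at least $1-\varepsilon/2$ we have $\frac1m\sum_i|\nu_i|\le2\eta/\varepsilon$. The function $H_\kappa$ is $\kappa$-Lipschitz, and every summand of $V$ is nonincreasing in $\lambda$. So on this event
$$
|\Gamma_\lambda(x)-\Gamma_{\lambda'}(x)|\le|V(\lambda)-V(\lambda')|\qquad(\|x\|_2\le\rho). \tag{18}
$$

For admissible $\lambda$, we have $0\le V(\lambda)\le4\rho N+2\kappa\sqrt k/\varepsilon\le30m^2N/\varepsilon$. Hence there is a deterministic set of at most $91m^3N/\varepsilon\le e^{5\ell}$ admissible parameters whose $V$-values approximate every admissible $V$-value to within $1/(3m)$.

With probability at least $1-e^{-\ell}\ge1-\varepsilon/2$, (17) holds at all these parameters. By (18), it then holds at every admissible $\lambda$, with margin $1/(3m)$. By convexity, every minimizer of $\Gamma_\lambda$ has norm less than $\rho$. This proves (a).

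**Part (b).** Since $\sigma_{2s}(f)_2\le\sigma_s(f)_1/\sqrt s$, we may apply (a) with $2s$ in place of $s$. A minimizer $g$ of $F_\lambda$ then satisfies $\|g-f\|_2\le90\sqrt s\,\lambda$.

The inequality $F_\lambda(g)\le F_\lambda(f)$ gives $\|g\|_1\le\|f\|_1$. If $S$ indexes the $s$ largest entries of $f$, it follows that
$$
\|g-f\|_1\le2\|(g-f)_S\|_1+2\sigma_s(f)_1\le182\,s\lambda .
$$
So all residuals $|a_i^*(f-g)|$ are at most $\kappa\lambda$, and $Q_\lambda(g)=F_\lambda(g)$. Since $Q_\lambda\ge F_\lambda$ everywhere, every minimizer of $Q_\lambda$ also minimizes $F_\lambda$. This proves (b).

**Part (c): the decoder.** We use a version of Lepski's rule [Le]. For $j\in\mathbb Z$ let $\lambda_j=2^{-j}$, and let $g_j$ minimize $F_{\lambda_j}$. Note that $g_j=0$ whenever $\lambda_j>\sqrt\mu\max_i|y_i|$. Let $J$ be the least $j$ with
$$
\|g_{j+1}-g_j\|_2>90\sqrt k\,\lambda_j ,
$$
and output $\hat f=g_J$. If there is no such $j$, output $\lim_j g_j$. Stopping the computation at an earlier level $j$ changes the output by at most $180\sqrt k\,\lambda_j$.

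Assume the event in (a) with $s=k$, and put $\lambda_*=\max\{\sigma_k(f)_2,\eta\}/\sqrt k$. If $\lambda_{j+1}\ge\lambda_*$, then
$$
\|g_{j+1}-g_j\|_2\le60\sqrt k(\lambda_j+\lambda_{j+1})=90\sqrt k\,\lambda_j,
$$
so the rule does not stop at $j$. If $\lambda_*=0$, it never stops and $\hat f=f$. Otherwise choose $j$ with $\lambda_*\le\lambda_j<2\lambda_*$. The rule does not stop before $j$, so
$$
\|\hat f-f\|_2\le(180+60)\sqrt k\,\lambda_j\le480\sqrt k\,\lambda_* .\qquad∎
$$

**Proof of Corollary 2.** If $k=0$, output zero. Otherwise let $m=2\lfloor K/4\rfloor$. For small $c_0$, the hypothesis of Theorem 1 holds with $\varepsilon=N^{-\beta}$, and $\mathbb P(|\Omega|<m)\le e^{-K/8}\le N^{-\beta}$.

If $|\Omega|\ge m$, draw $m$ independent uniform labels from $\{1,\dots,N\}$. Map the distinct labels into $\Omega$ by a uniformly random injection. Conditionally on $|\Omega|$, the set $\Omega$ is uniform, so the resulting $m$ row indices are independent and uniform. All of them have been observed. Apply Theorem 1(c) to these rows of $\sqrt N\,U$.

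Finally, if $f\in w\ell_p(R)$ with $p<2$, then $\sigma_k(f)_2\le C_pR(k+1)^{-r}$. ∎

## 5. The program $(P_1)$ and lower bounds

### 5.1 Proof of Theorem 3(a)

Extract $m\le K/2$ independent rows as above; here this is only a device for the analysis. Let $\varepsilon=N^{-\beta}$. Let $S$ index the $k$ largest entries of $f$, and put $u=\operatorname{sgn}(f_S)$.

Apply Proposition 5 with $T=S$, $t=d=4k$, $L=\ell$, $\xi=0$ and $\omega(h)=2\langle u,h\rangle$. Its conclusion implies that $\Phi$ is bounded below. On $\ker A$ we have $\Phi(h)=2\langle u,h\rangle+\|h_{S^c}\|_1$, which is positively homogeneous. It must therefore be nonnegative there.

For $h=f^\sharp-f\in\ker A$, this gives
$$
0\ge\|f^\sharp\|_1-\|f\|_1\ge\langle u,h\rangle+\|h_{S^c}\|_1-2\sigma_k(f)_1\ge\tfrac12\|h_{S^c}\|_1-2\sigma_k(f)_1 .
$$
So $\|h_{S^c}\|_1\le4\sigma_k(f)_1$. Since $C_0$ is large, Lemma 4 with $T=S$, $t=k$ and $L=\ell$ gives
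$$
\|h\|_2^2\le\frac12\|h\|_2^2+\frac{\log(2m)}{2k}\|h_{S^c}\|_1^2 .
$$
The claimed bound follows, with failure probability at most $N^{-\beta}+2e^{-\ell}\le2N^{-\beta}$. For the classes of [CT], use $\sigma_k(f)_1\le C_pRk^{1-1/p}$. ∎

### 5.2 Proof of Theorem 3(b)

We adapt the second moment count of subspaces from [BLLMR]. Up to normalization, the measurements are the values $\tilde f(x)=\sum_lf_l(-1)^{x\cdot l}$ for $x\in\Omega\subset\mathbb F_2^n$. Choose integers $b,j$ with
$$
\frac n{16}<K2^{-b}\le\frac n8,\qquad\frac{n\log_2K}{200}<K2^{-j}\le\frac{n\log_2K}{100}.
$$
For large $n$, the assumptions on $K$ give $\frac35\log_2K\le j\le n/4$.

Fix a subspace $W$ of codimension $b$ and put $f=2^{-b}\mathbf 1_{W^\perp}$, so that $\tilde f=\mathbf 1_W$. This signal belongs to the class with $R=2^{b(1/p-1)}$; other radii follow by scaling. Moreover,
$$
\|f\|_2=R2^{-br}\ge c_pR(K/\log N)^{-r}.
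$$

With probability $1-o(1)$ we have $1\le|\Omega\cap W|\le n/4$. Condition on such a set $\Omega\cap W$, and let $Y$ be its span. Let $\Omega'$ be the union of $\Omega\setminus W$ and a fresh sample of $W$ at rate $K/N$. Then $\Omega'$ is a sample of the whole space at rate $K/N$.

Let $Z$ count the subspaces $V\supset Y$ of codimension $j$ that miss $\Omega'$. We claim that $Z>0$ with probability $1-o(1)$.

If $\dim(V^\perp\cap V'^\perp)=i$, then
$$
\frac{\mathbb P(V\text{ and }V'\text{ miss }\Omega')}{\mathbb P(V\text{ misses }\Omega')^2}=(1-K/N)^{-|V\cap V'|}\le\exp(2K2^{i-2j}).
$$
The space $V'^\perp$ ranges over the $j$-dimensional subspaces of $Y^\perp$, and $\dim Y^\perp\ge3n/4$. A fixed $i$-dimensional subspace lies in at most a fraction $2^{i(j-3n/4)}$ of them. Also, $V^\perp$ has at most $2^{ij}$ subspaces of dimension $i$. So the fraction of pairs with intersection dimension $i$ is at most $2^{-in/4}$.

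For $1\le i\le j$ we have $2^{i-j}\le i/j$, and hence $2K2^{i-2j}\le in/30$. Since $K4^{-j}\le K^{-1/5}$,
$$
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}\le\exp(2K^{-1/5})+\sum_{i\ge1}2^{-in/4}e^{in/30}=1+o(1).
$$
This proves the claim.

Take such a $V$ and put $g=2^{-j}\mathbf 1_{V^\perp}$. Then $\tilde g=\mathbf 1_V$ agrees with $\mathbf 1_W$ on $\Omega$. One observed value equals $1$, so every feasible vector has $\ell_1$ norm at least $1=\|g\|_1$. Thus $g$ is a minimizer of $(P_1)$. Finally,
$$
\|g-f\|_2\ge\big(2^{(b-j)/2}-1\big)\|f\|_2\ge\big(\tfrac15\sqrt{\log_2K}-1\big)\|f\|_2 .\qquad∎
$$

### 5.3 The rate in Corollary 2 is optimal

This is the Dirac comb argument of [CRT]. Take the cyclic Fourier matrix or the Walsh matrix, with $N\ge8$ a power of two and $\log N\le K\le N/2$. Choose a subgroup $H$ of order $q$, where $2K/\log N\le q<4K/\log N$. Put $f=Rq^{-1/p}\mathbf 1_H\in w\ell_p(R)$.

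The transform of $f$ is supported on $N/q$ points. The set $\Omega$ misses all of them with probability at least $e^{-2K/q}\ge1/N$, and then $f$ and $-f$ give the same data. So for one of these two signals, any decoder has error at least
$$
\|f\|_2\ge R\,(4K/\log N)^{-r}
$$
with probability at least $1/(2N)$. For each fixed $\beta>1$, the rate in Corollary 2 therefore cannot be improved.
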